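# A Flavor Seesaw from Higgs Loops Alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Radiative explanations of the quark and lepton mass hierarchy have relied on new scalars or gauge bosons to close the loops. We show that the Higgs doublet of the Standard Model is sufficient. In a renormalizable extension by vector-like fermions only, the third generation is massive at tree level, the second at one loop and the first at two loops. A softly broken chiral symmetry protects this pattern and makes the induced Yukawa couplings finite. We compute them in closed form, including every two-loop diagram. Couplings between 0.15 and 0.50 reproduce the six light charged-fermion masses, and an explicit construction gives the CKM matrix. In our benchmark the lightest new states lie at 2.5 TeV, down-type quarks have no tree-level flavor-changing neutral currents, and charged-lepton flavor is conserved. The Higgs couplings of the second generation exceed their Standard Model values by 5%.

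## 1 Introduction

The Standard Model (SM) accommodates the masses of the charged fermions but does not explain them. Successive generations differ in mass by roughly a loop factor, which has long suggested that the light ones owe their masses to quantum corrections [1]. This requires an interaction that breaks their chiral symmetries. It is usually supplied by new scalars [2–4] or new gauge bosons.

The flavor seesaw of Jana, Klett and Lindner [5] is of the second kind. Two generations become massive through a tree-level seesaw with vector-like (VL) fermions, and the remaining one through the loop of a $Z'$ at 300 TeV. The loop raises the rank of the mass matrix only if the $Z'$ has flavor off-diagonal couplings, which family-universal charges do not provide [6].

Later work has advanced in two directions. The sequence of tree level, one loop and two loops was obtained with a left-right gauge group [6] and with a flavored $U(1)$ [7]. In the latter case flavor violation requires a scale of about $10^3$ TeV, or about 200 TeV in an optimized variant quoted in Ref. [8]. More recently, Mohanta and Patel [8] lowered the scale to about 5 TeV with a lattice of VL fermions, a $Z'$ and a new scalar. In their model both light generations arise at one loop.

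In this paper we obtain the sequential pattern at a few TeV and remove the new bosons altogether. We know of no earlier radiative model of the charged-fermion hierarchy that does without them. Table 1 summarizes the comparison, including the price, which is a larger fermion sector.

| Model | Loop order of generations 1, 2, 3 | New bosons | VL multiplets per sector | Scale |
|---|---|---|---|---|
| Ref. [5] | 1, 0, 0 | $Z'$, one scalar | 2 | $M_{Z'}=300$ TeV |
| Ref. [7] | 2, 1, 0 | $Z'$, several scalars | 1 | $\gtrsim10^3$ TeV |
| Ref. [8] | 1, 1, 0 | $Z'$, one scalar | 5 | lightest states near 5 TeV |
| This work | 2, 1, 0 | none | 7 | lightest states at 2.5 TeV, others at 6–16 TeV |

*Table 1: Radiative mass models with VL fermions.*

Several ingredients come from earlier work. Babu and Nandi [9] and Giudice and Lebedev [10] explained the hierarchy by powers of $H^\dagger H/M^2$. Ref. [10] noted that closing $H^\dagger H$ into a loop lowers the power, and required this effect to be subleading. We work in the opposite regime and make the loop calculable. Loops of SM bosons have been used to generate neutrino masses [11], and their effect on the muon mass is familiar from studies of VL leptons [12]. The use of separate fermion chains, with family numbers broken only by mass terms, follows the tree-level models of Refs. [13, 14].

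Section 2 explains the mechanism. Section 3 presents the model, derives the masses and mixings, and gives a benchmark. Section 4 discusses the phenomenology, and Section 5 concludes.

## 2 The Higgs-Loop Seesaw Mechanism

Let $L$ be a left-handed SM doublet and $f_R$ a right-handed singlet. Let $\varphi$ be the Higgs field in their would-be Yukawa coupling $\bar L\varphi f_R$, with vacuum expectation value $v=174$ GeV. A VL fermion $F$ with the quantum numbers of $f_R$ leads to the seesaw matrix

$$
\begin{pmatrix}\delta m& yv\\ \mu& M_F\end{pmatrix},\qquad m_f\simeq\delta m-\frac{yv\,\mu}{M_F}. \tag{1}
$$

In Ref. [5], $\mu$ comes from the expectation value of a new scalar. Here both $\mu$ and $\delta m$ are induced by Higgs loops along a chain

$$
L\;-\;A_1\;-\;A_2\;-\;\cdots\;-\;A_{2n}\;-\;f_R ,\qquad A_1=F. \tag{2}
$$

Each $A_k$ is a VL multiplet with a Dirac mass. Each dash is a Yukawa coupling to $H$ or $H^\dagger$, joining the left-handed part of the field on its left to the right-handed part of the field on its right. Such a chain has two useful properties.

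**(i) The Yukawa coupling of $f_R$ vanishes below $n$ loops.** Consider any diagram for $\bar L\varphi f_R$ in the unbroken phase. If it has $V_3$ cubic and $V_4$ quartic vertices, its number of loops $n_L$ satisfies

$$
2n_L=V_3+2V_4-1. \tag{3}
$$

Follow the open fermion line starting from $f_R$. A gauge vertex leaves the multiplet unchanged, while a mass or Yukawa vertex moves one step along the chain. To reach $L$, the line must cross all $2n+1$ Yukawa couplings, so $n_L\ge n$.

Equality requires that each coupling be crossed exactly once and that no other interaction vertex appear. The complete $n$-loop result is therefore a sum over the pairwise contractions of $2n$ of the $2n+1$ Higgs fields on the line.

**(ii) The coupling is finite if next-to-nearest neighbors have different gauge quantum numbers.** Sort the chiral multiplets into blocks, with two multiplets in the same block whenever a Yukawa coupling joins them. The dimension-four terms are invariant under the group $\mathcal G$ of independent phase rotations of the blocks. Only the masses break $\mathcal G$.

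In minimal subtraction, counterterms are polynomials in the masses [15]. Dimension-four counterterms are therefore mass independent and respect $\mathcal G$, so there is none for $\bar L\varphi f_R$. Fermion mass counterterms are linear in the fermion masses, so they can only connect two blocks that a mass term already connects.

The mass of $A_k$ connects the blocks $(A_{k-1,L},A_{k,R})$ and $(A_{k,L},A_{k+1,R})$. The only other mass term between them is $\bar A_{k-1,L}A_{k+1,R}$, which would shorten the chain. If gauge invariance forbids all such terms, the Lagrangian is closed under renormalization and the induced coupling is finite.

If $A_{k-1}$ and $A_{k+1}$ do have the same quantum numbers, we split $A_k$ into two copies joined by a mass term. The two blocks are then no longer connected by a single mass, and the same conclusion holds.

The chain also generates the operator $(H^\dagger H)^n\bar L\varphi f_R/M^{2n}$ at tree level. Replacing a Higgs loop by two expectation values costs a factor of order $16\pi^2v^2/M^2$. The loops thus dominate for $M\gg4\pi v\simeq2.2$ TeV.

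## 3 Chiral Symmetry and the Flavor Puzzle

### 3.1 Particle Spectrum

The gauge group and the scalar sector are those of the SM. To each sector $f=u,d,e$ we add the VL fermions of Table 2, which carry the same color as $f$. Being vector-like, they introduce no gauge anomalies.

| Field | $SU(2)_L$ | $Y$ for $f=u$ | $Y$ for $f=d$ | $Y$ for $f=e$ |
|---|---|---|---|---|
| $F_1,F_2$ | **1** | $2/3$ | $-1/3$ | $-1$ |
| $X_1,X_2,X_3$ | **2** | $7/6$ | $-5/6$ | $-3/2$ |
| $\mathbf T$ | **3** | $2/3$ | $-1/3$ | $-1$ |
| $\Psi$ | **2** | $1/6$ | $1/6$ | $-1/2$ |

*Table 2: VL fermions, with electric charge $T_3+Y$. The singlets of the up sector are also called $U_k$.*

We write $L_i$ for the quark or lepton doublets. We set $\varphi=i\sigma_2H^*$ for $f=u$ and $\varphi=H$ for $f=d,e$, and define $\tilde\varphi=i\sigma_2\varphi^*$.

### 3.2 Yukawa Lagrangian

In each sector the Yukawa couplings are

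$$
\begin{aligned}
-\mathcal L_Y={}&y_1\bar L_1\varphi F_{1R}+y_2\bar L_2\varphi F_{2R}+y_3\bar L_3\varphi f_{3R}\\
&+a_1\bar F_{1L}\tilde\varphi^\dagger X_{1R}+a_2\bar X_{1L}\boldsymbol\sigma\tilde\varphi\cdot\mathbf T_R+a_3\bar{\mathbf T}_L\cdot\varphi^\dagger\boldsymbol\sigma\Psi_R+a_4\bar\Psi_L\varphi f_{1R}\\
&+b_1\bar F_{2L}\tilde\varphi^\dagger X_{2R}+b_2\bar X_{3L}\tilde\varphi f_{2R}+\text{h.c.}
\end{aligned}\tag{4}
$$

These are the most general couplings that respect $\mathcal G$. Each term defines one block, except that the up and down terms containing the same quark doublet share a block. The fields $X_{2L}$ and $X_{3R}$ form one block each.

The mass terms are

$$
-\mathcal L_M=\sum_{k=1}^2M_{F_k}\bar F_{kL}F_{kR}+\sum_{k=1}^3M_{X_k}\bar X_{kL}X_{kR}+m\bar X_{2L}X_{3R}+M_T\bar{\mathbf T}_L\cdot\mathbf T_R+M_\Psi\bar\Psi_L\Psi_R+\text{h.c.}\tag{5}
$$

In the up sector only, the first sum is replaced by a general $2\times3$ matrix,

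$$
\bar U_{kL}(\mathcal M_U)_{kj}\,\xi_{jR},\qquad \xi_R=(U_{1R},U_{2R},u_{3R}). \tag{6}
$$

This is the only source of family mixing. All parameters outside $\mathcal M_U$ can be made real and positive.

The two light generations sit at the ends of the chains

$$
L_2-F_2-(X_2,X_3)-f_{2R},\qquad L_1-F_1-X_1-\mathbf T-\Psi-f_{1R}. \tag{7}
$$

A fermion line needs at least three Yukawa vertices to reach any SM doublet from $f_{2R}$, and at least five from $f_{1R}$. This holds for arbitrary $\mathcal M_U$. By (i), the second and first columns of each Yukawa matrix begin at one and two loops, respectively.

To check (ii), we list the additional mass terms that could join connected blocks. They are $\bar L_iX_{kR}$, $\bar F_{1L}\mathbf T_R$, $\bar X_{1L}\Psi_R$, $\bar{\mathbf T}_Lf_{1R}$, and products of an up-type with a down-type singlet. None is gauge invariant. The term $\bar F_{2L}f_{2R}$ is gauge invariant, which is why the doublet in the shorter chain is split. The model is therefore closed under renormalization.

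### 3.3 Loop-Induced Yukawa Couplings

We first treat unmixed chains. We work in Euclidean space at zero external momentum and neglect the Higgs mass. A Higgs line gives $1/k^2$, and a fermion line between successive vertices gives $M/(k^2+M^2)$. We write the result as

$$
Y_k=-y_k\,\epsilon_k,\qquad \epsilon_2=\frac{b_1b_2}{16\pi^2}\,\Phi_2,\qquad \epsilon_1=\frac{a_1a_2a_3a_4}{(16\pi^2)^2}\,\Phi_1, \tag{8}
$$

where $k$ labels the generation. Subscripts on $\varphi$ will number the vertices, starting from $L$.

**Second generation.** The doublets $X_{2,3}$ have the mass matrix $\mathcal M_X=\begin{pmatrix}M_{X_2}&m\\0&M_{X_3}\end{pmatrix}$. The propagator we need is

$$
\langle X_{2R}\bar X_{3L}\rangle=\big[(s+\mathcal M_X^\dagger\mathcal M_X)^{-1}\mathcal M_X^\dagger\big]_{12}=-\frac{mM_{X_2}M_{X_3}}{P(s)},\tag{9}
$$

where $s=k^2$ and $P(s)=(s+M_{X_2}^2)(s+M_{X_3}^2)+m^2s$.

The isospin structure is $\varphi_1(\tilde\varphi_2^\dagger\tilde\varphi_3)=\varphi_1(\varphi_3^\dagger\varphi_2)$, which has two contractions. The contraction 2–3 has weight 2 and leaves $F_2$ at zero momentum. It generates $\mu$ in Eq. (1). The contraction 1–3 has weight 1 and includes $F_2$ in the loop. It generates $\delta m$. Their sum is

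$$
\Phi_2=\int_0^\infty ds\,\frac{mM_{X_2}M_{X_3}}{P(s)}\left[\frac{2}{M_{F_2}}+\frac{M_{F_2}}{s+M_{F_2}^2}\right]. \tag{10}
$$

**First generation.** Using $\tilde\varphi_2^\dagger\boldsymbol\sigma\tilde\varphi_3=-\varphi_3^\dagger\boldsymbol\sigma\varphi_2$, the isospin structure is

$$
-\varphi_1\,(\varphi_3^\dagger\boldsymbol\sigma\varphi_2)\cdot(\varphi_4^\dagger\boldsymbol\sigma\varphi_5). \tag{11}
$$

There are six ways to contract $\varphi_3^\dagger$ and $\varphi_4^\dagger$ with two of $\varphi_1,\varphi_2,\varphi_5$. Three of them contain the pair 2–3 or 4–5 and vanish because $\operatorname{tr}\boldsymbol\sigma=0$. The others are listed in Table 3.

| Contractions | External Higgs | Weight | Momenta of $F_1,X_1,\mathbf T,\Psi$ |
|---|---|---|---|
| 1–3, 2–4 | 5 | $\boldsymbol\sigma\cdot\boldsymbol\sigma=3$ | $k,\ k+p,\ p,\ 0$ |
| 1–4, 3–5 | 2 | $\boldsymbol\sigma\cdot\boldsymbol\sigma=3$ | $k,\ k,\ k+p,\ p$ |
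| 2–4, 3–5 | 1 | $\operatorname{tr}\boldsymbol\sigma\cdot\boldsymbol\sigma=6$ | $0,\ k,\ k+p,\ p$ |

*Table 3: The non-vanishing two-loop diagrams. The Higgs lines carry momenta $k$ and $p$.*

As a check, the weights add up to $3\times4=12$, the value obtained by closing two loops on $(\varphi^\dagger\varphi)^2\varphi$.

All three diagrams are expressed through the convergent integral

$$
J(z_1,z_2,z_3)=\int\frac{d^4k\,d^4p}{\pi^4}\frac{1}{k^2\,p^2\,(k^2+z_1)(p^2+z_2)\big((k+p)^2+z_3\big)}. \tag{12}
$$

With $M_F=M_{F_1}$ and $M_X=M_{X_1}$, and after a partial-fraction decomposition in the second diagram, we find

$$
\begin{aligned}
\Phi_1=M_FM_XM_TM_\Psi\bigg[&\frac{3\,J(M_F^2,M_T^2,M_X^2)}{M_\Psi^2}+\frac{6\,J(M_X^2,M_\Psi^2,M_T^2)}{M_F^2}\\
&+3\,\frac{J(M_F^2,M_\Psi^2,M_T^2)-J(M_X^2,M_\Psi^2,M_T^2)}{M_X^2-M_F^2}\bigg].
\end{aligned}\tag{13}
$$

By (i), this is the complete two-loop result. Since $J$ is positive and decreases in its first argument, every term is positive. Hence $\Phi_1$ and $\Phi_2$ are nonzero for all positive masses, and the loop orders are exactly two and one. Both functions depend only on mass ratios.

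**Closed forms.** Let both singlets have mass $rM$ with $r<1$, and let all other mass parameters, including $m$, equal $M$. Then $P=M^4(t^2+3t+1)$ with $t=s/M^2$, and Eq. (10) gives

$$
\Phi_2=\frac{2K}{r}+r\,\frac{-\ln r^2-(\tfrac32-r^2)K}{1-3r^2+r^4},\qquad K=\frac{2}{\sqrt5}\ln\frac{3+\sqrt5}{2}=0.8608. \tag{14}
$$

For $\Phi_1$, partial fractions reduce $J$ to the standard two-loop vacuum integral $I$ with three propagators:

$$
z_1z_2\,J=I(0,0,z_3)-I(z_1,0,z_3)-I(0,z_2,z_3)+I(z_1,z_2,z_3). \tag{15}
$$

The subtraction terms of $I$ are sums of functions of a single mass, so they cancel in this combination. For $0\le z\le1$ and unit renormalization scale, the known results are [16]

$$
\begin{aligned}
I(z,0,1)&=-(1-z)\,\mathrm{Li}_2(1-z)+2z\ln z-\tfrac52(1+z),\\
I(z,1,1)&=2\sqrt{z(4-z)}\,\mathrm{Cl}_2(\vartheta)+2z\ln z-\tfrac52(2+z),
\end{aligned}\tag{16}
$$

where $\vartheta=2\arcsin(\sqrt z/2)$ and $\mathrm{Cl}_2$ is the Clausen function. It follows that

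$$
j(z)\equiv J(z,1,1)=\frac1z\left[2\sqrt{z(4-z)}\,\mathrm{Cl}_2(\vartheta)+(1-z)\,\mathrm{Li}_2(1-z)-\frac{\pi^2}{6}\right],\tag{17}
$$

$$
\Phi_1=\frac{6\,j(1)}{r}+3r\,j(r^2)+3r\,\frac{j(r^2)-j(1)}{1-r^2}. \tag{18}
$$

Here $j(1)=2\sqrt3\,\mathrm{Cl}_2(\pi/3)-\pi^2/6=1.871$.

**Higher orders.** The mechanism extends to any $n$. Repeat the unit consisting of a singlet and a split doublet $n$ times, with the doublets alternately of type $X$ and $\Psi$. This chain satisfies (ii). Every contraction has a weight that is a power of 2, and every propagator has a fixed sign. The $n$-loop coupling is thus finite and nonzero.

### 3.4 Generation of Quark Masses and Mixings

The down-type Yukawa matrix is diagonal at leading order,

$$
Y^d=\operatorname{diag}(-y_1\epsilon_1,\,-y_2\epsilon_2,\,y_3). \tag{19}
$$

In the up sector it suffices to consider $\mathcal M_U=M_F\,(\mathbb 1_2\,|\,0)\,W^\dagger$ with $W$ unitary. The rotation $\xi_R\to W\xi_R$ diagonalizes the singlet masses and turns $\hat y=\operatorname{diag}(y_1,y_2,y_3)$ into $\hat yW$. The results of Section 3.3 then apply to each column:

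$$
Y^u=\hat y\,W\operatorname{diag}(-\epsilon_1,-\epsilon_2,1). \tag{20}
$$

Any CKM matrix $V$ can be reproduced as follows. Let $R$ be the lower-triangular Cholesky factor of $V\hat y^2V^\dagger$, and define $W$ from it:

$$
RR^\dagger=V\hat y^2V^\dagger,\qquad W=\hat y^{-1}V^\dagger R. \tag{21}
$$

Then $WW^\dagger=1$, and $VY^u=R\operatorname{diag}(-\epsilon_1,-\epsilon_2,1)$. This matrix is triangular with hierarchical columns. Its left-handed rotation angles are of order $\epsilon_2^2$ and $\epsilon_1^2/\epsilon_2^2$. Up to corrections of that size, the CKM matrix equals $V$ and

$$
y_u=R_{11}\epsilon_1,\qquad y_c=R_{22}\epsilon_2,\qquad y_t=R_{33}=\Big(\sum_i|V_{ti}|^2/y_i^2\Big)^{-1/2}. \tag{22}
$$

These relations fix $y_3$, $b_1b_2$ and $a_1a_2a_3a_4$ in terms of the data.

### 3.5 Generation of Lepton Masses and Mixings

The charged-lepton Yukawa matrix also has the form of Eq. (19). The three lepton family numbers are conserved to all orders in perturbation theory.

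Dirac neutrino masses can be added through a seesaw, as in Ref. [5]. We introduce three $\nu_R$ and three neutral VL singlets $N_i$, with couplings $y_N\bar L_i(i\sigma_2H^*)N_{iR}$, a mass $M_N$, and soft terms $\mu_{ij}\bar N_{iL}\nu_{jR}$. Then $m_\nu=-y_Nv\mu/M_N$ can be any matrix, and the arguments of Section 2 are unaffected. This accommodates neutrino masses and mixing but does not explain them.

### 3.6 Gauge and Yukawa Interactions

Integrating out the singlets shifts the left-handed $Z$ couplings by [17]

$$
\delta\mathcal L=\pm\frac{g}{2c_w}\,\frac{v^2}{M_F^2}\,\mathcal N_{ij}\,\bar f_{iL}\gamma^\mu f_{jL}Z_\mu . \tag{23}
$$

For down-type quarks and charged leptons, $\mathcal N=\operatorname{diag}(y_1^2,y_2^2,0)$. For up-type quarks in their mass basis, $\mathcal N^u=R\operatorname{diag}(1,1,0)R^\dagger$.

Take $y_1=y_2=y$. Equation (21) then gives, for $i\neq j$,

$$
\mathcal N^u_{ij}=(y_3^2-y^2)\,V_{ib}V_{jb}^*,\qquad (V^\dagger\mathcal N^uV)_{ij}=-y_t^2\,V_{ti}^*V_{tj}. \tag{24}
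$$

The second expression is the same matrix in the down basis, where it enters only through loops. Every off-diagonal entry carries third-generation CKM factors.

The chain of the second generation also gives a tree-level mass proportional to $v^3$. It has the same sign as the loop term, and the ratio of the two is

$$
x=\frac{16\pi^2v^2\,m}{M_{F_2}M_{X_2}M_{X_3}\Phi_2}. \tag{25}
$$

Differentiating the mass with respect to $v$ gives the Higgs coupling relative to the SM,

$$
\kappa_\mu=\kappa_c=\kappa_s=\frac{1+3x}{1+x}, \tag{26}
$$

provided the three sectors have the same VL masses.

### 3.7 Numerical Results

All numbers below follow from direct evaluation of the formulas above. We choose $M_F=2.5$ TeV and $M=10$ TeV in all sectors, so that $r=1/4$. The split doublets then have masses of 6.2 and 16.2 TeV. With $j(1/16)=4.210$ we obtain

$$
\Phi_2=7.36,\qquad\Phi_1=49.9, \tag{27}
$$

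and therefore

$$
\epsilon_2=4.66\times10^{-2}\,b_1b_2,\qquad\epsilon_1=2.00\times10^{-3}\,a_1a_2a_3a_4. \tag{28}
$$

We take all $a_i=a$ and $b_i=b$ within a sector and solve for the SM Yukawa couplings at 3 TeV [18]. The result is shown in Table 4.

| Sector | $y$ | $a$ | $b$ | $y_3$ | First generation | Second generation | Third generation |
|---|---|---|---|---|---|---|---|
| $u$ | 0.25 | 0.331 | 0.497 | 0.837 | $6.0\times10^{-6}$ | $2.9\times10^{-3}$ | 0.83 |
| $d$ | 0.25 | 0.401 | 0.149 | 0.013 | $1.3\times10^{-5}$ | $2.6\times10^{-4}$ | 0.013 |
| $e$ | 0.20 | 0.292 | 0.254 | 0.010 | $2.9\times10^{-6}$ | $6.0\times10^{-4}$ | 0.010 |

*Table 4: Benchmark couplings and the SM Yukawa couplings that they reproduce.*

For the measured CKM matrix [19], Eq. (21) gives $R_{11}=0.250$, $R_{22}=0.252$, $|R_{21}|=4\times10^{-4}$, $|R_{31}|=9\times10^{-3}$ and $|R_{32}|=0.11$. The corrections to $V$ neglected in Section 3.4 are below $10^{-5}$.

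The six light Yukawa couplings span three orders of magnitude. The couplings that generate them differ by little more than a factor of three.

Table 4 is a leading-order result. It omits corrections of relative size $x=0.026$, as well as higher-order gauge corrections, which may reach some tens of percent. Since $Y_1\propto a^4$ and $Y_2\propto b^2$, these can be absorbed in modest shifts of $a$ and $b$.

## 4 Phenomenological Implications

We evaluate the benchmark at leading order, or at leading logarithm where indicated. These estimates are not a global fit. Scaling all VL masses upward leaves Eq. (28) unchanged and reduces all the deviations from the SM found below.

### 4.1 Flavor-Changing Neutral Currents in the Quark Sector

At tree level, flavor violation is confined to up-type quarks. With $\Omega=\mathcal N^uv^2/M_F^2$, Eq. (24) gives

$$
|\Omega_{uc}|=5\times10^{-7},\qquad|\Omega_{ct}|=1.3\times10^{-4}. \tag{29}
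$$

The right-handed rotation angles are below $2\times10^{-3}$, and their effects are negligible.

The coefficient of $(\bar u_L\gamma^\mu c_L)^2$ receives contributions from $Z$ exchange and from a Higgs box,

$$
|C_D|\lesssim\frac{G_F}{\sqrt2}|\Omega_{uc}|^2+\frac{|\mathcal N^u_{uc}|^2}{128\pi^2M_F^2}\simeq3\times10^{-12}\ \text{TeV}^{-2}. \tag{30}
$$

This is far below the bound of order $10^{-7}\ \text{TeV}^{-2}$ from $D^0$–$\bar D^0$ mixing [20].

For $K$ and $B$ mixing, the leading effect comes from Goldstone boxes containing $t$ and $U_k$:

$$
\mathcal H=\frac{1}{128\pi^2}\sum_{\alpha,\beta\in\{t,U\}}n^\alpha_{ij}n^\beta_{ij}\,\frac{\ln(m_\alpha^2/m_\beta^2)}{m_\alpha^2-m_\beta^2}\,(\bar d_{iL}\gamma^\mu d_{jL})^2 . \tag{31}
$$

By Eq. (24), $n^U_{ij}=-n^t_{ij}=-y_t^2V_{ti}^*V_{tj}$. The new terms therefore have the SM phase. At leading logarithm they change the Goldstone part of the SM box by

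$$
-\frac{2m_t^2}{M_F^2}\ln\frac{M_F^2}{m_t^2}\simeq-4\%. \tag{32}
$$

This is within present uncertainties. The $Z$ penguins that enter $K\to\pi\nu\bar\nu$ and $B_s\to\mu^+\mu^-$ receive corrections with the same CKM factors and the same parametric size.

The equality of the two $U$ masses is a choice of parameters and is not enforced by $\mathcal G$. A relative splitting $\delta$ adds about $2\delta|V_{us}|y^2$ to $n^U_{sd}$. Through Eq. (31), this changes $\epsilon_K$ by a fraction of order $\delta$. The benchmark thus needs $\delta\lesssim0.1$. The splitting induced by loops is below one percent.

### 4.2 Charged Lepton Flavor Violation and Dipole Moments

The processes $\mu\to e\gamma$, $\mu\to3e$ and $\mu\to e$ conversion, as well as their $\tau$ analogues, are forbidden up to terms proportional to neutrino masses.

The leading dipole operators have the form $Y\operatorname{diag}(c_1,c_2,c_3)$ with real $c_i$. Their diagonal entries remain real in the mass basis, so they generate no electric dipole moments.

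The muon magnetic moment does receive a chirally enhanced correction. For a singlet and a doublet of hypercharge $-3/2$, both much heavier than the $W$, it equals $-5m_\mu m_{\rm tree}/(16\pi^2v^2)$, where $m_{\rm tree}$ is their tree-level contribution to the muon mass [12]. This expression is linear in the doublet propagator, so it also holds for the split doublet:

$$
\Delta a_\mu=-\frac{5m_\mu^2}{16\pi^2v^2}\,\frac{x}{1+x}=-3.0\times10^{-10}. \tag{33}
$$

This lies $1.1\sigma$ from the value $(3.8\pm6.3)\times10^{-10}$ of Ref. [21].

### 4.3 Other Implications

Equation (26) gives $\kappa_\mu=\kappa_c=\kappa_s=1.05$. The resulting 10% increase of the $h\to\mu^+\mu^-$ rate is well within present errors [19]. It distinguishes the mechanism from tree-level chains, in which such deviations are strongly suppressed [14].

The light fermions mix with the singlets by $yv/M_F=0.017$ for quarks and $0.014$ for leptons. Electroweak data allow lepton mixings up to about 0.02 [22], and the constraints on light quarks are weaker. Pair-production searches exclude VL quarks up to about 1.5 TeV and singlet leptons up to about 0.4 TeV [14].

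The new fermions limit the range of validity of the model. They raise the one-loop $SU(2)_L$ beta-function coefficient from $-19/6$ to $205/6$, which gives a Landau pole at a few times $10^3$ TeV. For comparison, the model of Ref. [8] has a pole near $10^4$ TeV.

They also add about 1.9 to the fourth-power Yukawa trace in the running of the Higgs quartic, to which the top quark contributes 1.2. The quartic may therefore turn negative near $10^2$ TeV. We have not studied the lifetime of the vacuum, and we regard the model as an effective theory below that scale. Because the loop integrals converge, a completion at a scale $\Lambda$ that respects $\mathcal G$ changes them only at relative order $M^2/\Lambda^2$.

## 5 Conclusions

The radiative flavor seesaw needs neither a new gauge boson nor a new scalar. With VL fermions and the SM Higgs doublet, the three generations become massive at tree level, one loop and two loops. The pattern is stable under renormalization, and the induced couplings are finite and given in closed form by Eqs. (10) and (13).

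The benchmark reproduces the charged-fermion masses and the CKM matrix, with its lightest new states at 2.5 TeV, and passes the constraints that we estimated. It combines the sequential loop orders of Refs. [6, 7] with the low scale of Ref. [8], and it dispenses with the new bosons of all three.

The model requires seven VL multiplets per sector and a relatively low cutoff. It fits the quark mixing angles, the neutrino masses and the ratios $m_b/m_t$ and $m_\tau/m_t$ without explaining them. Its most direct tests are an enhanced Higgs coupling to the second generation and the production of singlet partners of the light quarks.
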